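\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,cite}

\def\mysection#1{\section{#1}\setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\ap}{\alpha_{\text r}}
\newcommand{\e}{\text{e}}
\newcommand{\ads}{\text{AdS}_5}
\newcommand{\tr}{\text{tr}}

\title{Scaling Violation in an Asymptotically Free Theory\\ from Its String Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the logarithms that violate dimensional scaling in an asymptotically free ${\cal N}=2$ gauge theory with a known string dual. At large $N$ and strong coupling the leading logarithms can be summed, and a fixed-angle four-meson amplitude with $n$ constituents falls as $(p\ln^{1/4}p)^{4-n}$. For the lightest mesons we find the normalization, the angular dependence, and the first correction due to the curvature and the RR flux. To obtain this correction, we show that the Polchinski-Strassler integral holds order by order in the curvature when its integrand is the AdS Veneziano amplitude.
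\end{abstract}

\mysection{Introduction}

Exclusive amplitudes at fixed angles and large momentum $p$ obey the counting rule \cite{scaling}
\begin{equation}\label{rule}
{\cal A}\sim p^{4-n}\,,
\end{equation}
where $n$ is the total number of constituents. In an asymptotically free theory this power comes with logarithms, which are due to the running coupling and to anomalous dimensions \cite{LB}.

Polchinski and Strassler \cite{PS} obtained the power from string theory by integrating a flat-space amplitude over the fifth coordinate of $\ads$ (see also \cite{andreev02}). They left logarithmic running aside. Andreev \cite{andreev} looked for the logarithms in a model that keeps only the zero mode of this coordinate, and found them on the disk and on the cylinder. That model has no RR background and therefore no number of colors. Its $\beta$-function is positive, and its logarithms were left unsummed.

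The prescription of \cite{PS} has since been applied to several models of QCD \cite{BFSW,APSW,BNNP}, at leading order in the curvature. As emphasized recently in \cite{BNNP}, it is ambiguous beyond that order, because a flat-space amplitude does not say how to treat the radial momenta. There are also dual amplitudes whose fixed-angle behavior can be adjusted to that of QCD \cite{VYO,BV}, but there this behavior is an input.

In this paper we derive the logarithms in a gauge theory whose dual is known. For elastic scattering of two identical scalar mesons, which we call $\pi^+$, the result is
\begin{equation}\label{main}
{\cal A}=-\frac{16f^4}{b_0\ln (s/\Lambda^2)}\,\frac{s^2}{tu}
\left[\Phi_0(t,u)+\frac{1}{4\pi}\sqrt{\frac{b_0}{N}\ln\frac{s}{\Lambda^2}}\;\Phi_1(t,u)+\dots\right].
\end{equation}
Here $b_0>0$ is the coefficient of the $\beta$-function and $f$ is the decay constant. The functions $\Phi_0$ and $\Phi_1$ are homogeneous of degree $-2$ and are given in \eqref{Phi0} and \eqref{Phi1}. Each term of \eqref{main} sums the leading logarithms to all orders. The second term comes from the curvature and the RR flux, and is invisible in the zero mode approximation. As far as we know, neither term has been obtained before.

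We rely on three earlier developments. The background with a running dilaton is due to \cite{Sen,AFM,KV}. The curvature corrections to the open string amplitude were found in \cite{ACHZ,AH}. Gillioz, Meineri, and Penedones \cite{GMP} related the on-shell limit of a conformal correlator to a scaling limit of its Mellin amplitude, and discussed holographic theories. Section 3 gives a version of their relation that holds order by order in the curvature.\footnote{In a similar spirit, the corrections to the closed string amplitude were used in \cite{RWW} to compute energy correlators.}

We close this section by fixing the framework. The theory is ${\cal N}=2$ $USp(2N)$ gauge theory with one antisymmetric hypermultiplet $Z$ and $N_f=2$ or $3$ fundamental hypermultiplets $Q$ of mass $m$. The flavor group is $U(N_f)$. The $\beta$-function is one-loop exact in perturbation theory, with $b_0=2(N+1)-2(N-1)-N_f=4-N_f$. For $\lambda=g^2N$ this gives
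\begin{equation}\label{running}
\lambda(\mu)=\frac{8\pi^2N}{b_0\ln(\mu/\Lambda)}\,.
\end{equation}
The dual describes $N$ D3-branes near an O7-plane and $N_f$ D7-branes \cite{Sen,AFM}. Let $w$ be the coordinate transverse to the seven-branes, in units of the mass of a stretched string. For $|w|\gg m$ the dilaton is given by $\e^{-\varphi}=\frac{4-N_f}{\pi}\ln|w/\Lambda|$. The geometry is locally $\ads\times S^5/\mathbb{Z}_2$, with $R^4/\alpha'^2=8\pi N\e^{\varphi}=\lambda(|w|)$, in agreement with \eqref{running}. We write the $\ads$ metric as $R^2(dx^2+dr^2)/r^2$ and, following \cite{andreev}, define $\ap=\alpha'r^2/R^2=r^2/\sqrt\lambda$.

We take $N\to\infty$ at fixed $\lambda(m)>\lambda(p)$, and then expand in $1/\sqrt{\lambda(p)}$. This keeps all powers of $\frac{\lambda}{N}\ln\frac{p}{m}$. At finite $N$ it corresponds to $p\gg m$ and $1\ll\ln\frac{m}{\Lambda}<\ln\frac{p}{\Lambda}\ll N$, where the string is weakly coupled and the background is weakly curved.

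Our derivation is one within string perturbation theory, and it assumes the duality. It also uses the exponential softness of strings at fixed angles \cite{GM}, which we take to hold at each order in the curvature and at each genus. At leading order this is the assumption made in \cite{PS}. Finally, the explicit form of $\Phi_1$ depends on the result of \cite{ACHZ}, which was bootstrapped from a worldsheet ansatz and checked against localization.

\mysection{Currents and Light Mesons}

A meson has to travel from $r\sim\sqrt\lambda/m$ to the region of small $r$ where it scatters. In our limit this takes a range of $\ln r$ of order $N$, so an anomalous dimension of order $1/N$ would change the answer. We first show that there is none.

In the Einstein frame the metric on the D7-branes is $H^{-1/2}dx^2+H^{1/2}dy^2$, with $y\in\mathbb{R}^4$, and the RR four-form is proportional to $H^{-1}$ \cite{AFM}. The dilaton drops out of the Yang-Mills term in this frame. Adding the coupling to the four-form, we have
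\begin{equation}\label{D7}
S\propto\int d^4x\,d^4y\;\tr\Bigl[HF_{\mu\nu}^2+2F_{\mu m}^2+2H^{-1}(F^+_{mn})^2\Bigr]\,,
\end{equation}
where $F^+$ is the self-dual part of $F_{mn}$. The coefficient of $\rho^{-4}$ in $H$, with $\rho=|y|$, is fixed by the five-form flux, and so it does not run. In suitable units
\begin{equation}\label{H}
H=\frac{1+O(\lambda/N)}{(\rho^2+\rho_0^2)^2}\,,
\end{equation}
where $\rho_0\sim m/\sqrt{\lambda(m)}$. For $\rho\gg\rho_0$ we have $r=1/\rho$.

Consider first the vector current. It couples to the mode of $A_\mu$ that is constant on $S^3$. By \eqref{D7} and \eqref{H}, this mode has the $\ads$ action $-\frac{1}{4g_5^2}\tr F^2$ with a constant $g_5$. The flavor central charge does not depend on the coupling \cite{APTY}, so $g_5$ can be read off from $2N$ free hypermultiplets per flavor. The coefficient of $(q^\mu q^\nu-\eta^{\mu\nu}q^2)\,\tr(T_1T_2)$ in the current correlator is then
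\begin{equation}\label{Pi}
\Pi(q^2)=-\frac{1}{2g_5^2}\ln\frac{q^2}{\mu^2}=-\frac{N}{4\pi^2}\ln\frac{q^2}{\mu^2}\,,\qquad g_5^2=\frac{2\pi^2}{N}\,.
\end{equation}
This is the single logarithm of \cite{andreev}, with the number of colors restored. In the present theory it is not followed by higher leading logarithms.

The lowest component of the current multiplet is the moment map ${\cal O}\sim\tilde QQ$. It is a scalar of dimension two, a triplet of $SU(2)_R$, and an adjoint of flavor. We contract it with a spinor $v$ and a flavor matrix $T$, and normalize it at short distances by
\begin{equation}\label{norm}
\langle{\cal O}_1{\cal O}_2\rangle=\tr(T_1T_2)\,\frac{v_{12}^2}{x_{12}^4}\,,\qquad v_{ij}=\epsilon_{\alpha\beta}v_i^\alpha v_j^\beta\,.
\end{equation}
The mesons it creates are the modes $A_m=\eta_{mn}y^n\rho^{-2}\Psi(x,\rho)$, where $\eta_{mn}$ is a self-dual 't Hooft symbol \cite{KMMW}. For these modes $F^+_{mn}=-\frac12\eta_{mn}\rho^{-3}\partial_\rho(\rho^2\Psi)$, and \eqref{D7} becomes
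\begin{equation}
S\propto\int d^4x\,d\rho\,\Bigl[\rho\,(\partial_\mu\Psi)^2+\rho^{-3}H^{-1}\bigl(\partial_\rho(\rho^2\Psi)\bigr)^2\Bigr]\,.
\end{equation}
A meson of mass $M$ therefore obeys
\begin{equation}\label{wave}
\rho\,\partial_\rho\Bigl[\rho^{-3}H^{-1}\partial_\rho(\rho^2\Psi)\Bigr]+M^2\Psi=0\,.
\end{equation}
At $M=0$ the function $\rho^{-2}$ solves this equation for \emph{any} $H$. The corrections in \eqref{H} thus cannot accumulate in the tail of the wave function. If we normalize the bulk field $\phi\propto\Psi$ so that $\phi\to r^2{\cal O}$ at the boundary, the tail is
\begin{equation}\label{tail}
\phi=f\,r^2\,\e^{ip\cdot x}\bigl(1+O(M^2r^2)\bigr)\,,\qquad f=\langle0|{\cal O}|\pi\rangle\,,
\end{equation}
with no logarithms. The gauge theory shows that this holds beyond \eqref{D7}. The operator ${\cal O}$ belongs to the multiplet of a conserved current, so its anomalous dimension vanishes exactly.

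For the lightest meson $f$ is easy to find. With $H$ given by \eqref{H}, the nodeless solution of \eqref{wave} is $\Psi=c\rho^2(\rho^2+\rho_0^2)^{-2}$, with $M^2=8\rho_0^2$ \cite{KMMW}. The condition $\int d\rho\,\rho\,\Psi^2=1$ gives $c^2=6\rho_0^2$. A canonical scalar of dimension two tends to $r^2{\cal O}/\sqrt{2\pi^2}$ at the boundary. Hence, to leading order in $1/\lambda(m)$,
\begin{equation}\label{f}
f^2=2\pi^2c^2=\tfrac32\,\pi^2M^2\,.
\end{equation}

\mysection{Beyond the Zero Mode}

We next compute the disk amplitude of four waves \eqref{tail} at constant $\lambda$, with $p_i^2=0$. All momenta are incoming, $s=-(p_1+p_2)^2$, $t=-(p_2+p_3)^2$, and $u=-s-t$. We consider the coefficient ${\cal A}_{1234}$ of $\tr(T_1T_2T_3T_4)$ in the region $s,t<0$, where it has no resonances.

The input is the planar correlator of four moment maps. It is known for the conformal theory $N_f=4$, and on the disk it does not depend on $N_f$. Define $\omega_s=v_{12}v_{34}$, $\omega_t=v_{14}v_{23}$, and $\omega_u=v_{13}v_{42}$, whose sum is zero. Define also
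\begin{equation}\label{gammas}
\gamma_{12}=\gamma_{34}=1+a\,,\quad\gamma_{14}=\gamma_{23}=1+b\,,\quad\gamma_{13}=\gamma_{24}=-a-b\,,
\end{equation}
and let $\gamma'_{ij}$ be the same, except that $\gamma'_{13}=\gamma'_{24}=1-a-b$. According to \cite{ABFZ,ACHZ}, the interacting part of the correlator with our ordering is
\begin{equation}\label{corr}
\begin{split}
&\frac1N\bigl(\omega_t\omega_u\,x_{12}^2x_{34}^2+\omega_s\omega_u\,x_{14}^2x_{23}^2+\omega_s\omega_t\,x_{13}^2x_{24}^2\bigr)\\
&\qquad\times\int\frac{da\,db}{(2\pi i)^2}\,\frac{U(a,b)}{2ab}\prod_{i<j}\frac{\Gamma(\gamma'_{ij})}{(x_{ij}^2)^{\gamma'_{ij}}}\,,
\end{split}
\end{equation}
where\footnote{The Mellin variables of \cite{ACHZ} are $-2a$ and $-2b$, and their AdS amplitude is $A=-V/ST$. The overall constant, which they absorb into the generators, is fixed for the normalization \eqref{norm} in remark (1) below.}
\begin{equation}\label{borel}
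U(a,b)=\int_0^\infty d\beta\,\beta\,\e^{-\beta}\,V(-\kappa\beta a,-\kappa\beta b)\,,\qquad\kappa=\frac{4}{\sqrt\lambda}\,.
\end{equation}
Integrals over $\beta$ are always done term by term in the Taylor series. The function $V=\sum_k\lambda^{-k/2}V_k$ is the AdS Veneziano amplitude divided by its Yang-Mills limit. With $\bar z=1-z$,
\begin{equation}\label{Vk}
V_k(S,T)=-\frac{ST}{S+T}\int_0^1\frac{dz}{z\bar z}\,\e^{-L}\,G_k\,,\qquad L=S\ln z+T\ln\bar z\,.
\end{equation}
Here $G_0=1$, so that $V_0=\Gamma(1-S)\Gamma(1-T)/\Gamma(1-S-T)$. The first correction is $G_1=(g_0+g_1+g_2+g_3)/(S+T)$, where \cite[Eq.~(1.9)]{ACHZ}
\begin{equation}\label{g}
\begin{split}
g_0&=3\,,\qquad g_1=(4T-S)\ln z+(4S-T)\ln\bar z\,,\\
g_2&=(5S^2+12ST+5T^2)\ln z\ln\bar z-S(3S+4T)\ln^2z-T(3T+4S)\ln^2\bar z\,,\\
g_3&=(S+T)\Bigl[\zeta(3)(S+T)^2+S(S+2T)h(z)+T(T+2S)h(\bar z)\\
&\qquad\qquad+S^2\ln^2z\,\bigl(\tfrac23\ln z-\ln\bar z\bigr)+T^2\ln^2\bar z\,\bigl(\tfrac23\ln\bar z-\ln z\bigr)\Bigr]\,,
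\end{split}
\end{equation}
and $h(z)=\ln z\,\text{Li}_2(z)-\text{Li}_3(z)$. The insertion $G_2$ is given in \cite{AH}.

We call a function \emph{soft} if it is analytic on the ray $(S,T)=\sigma(s,t)$, $\sigma\geq0$, and decays exponentially along it together with its derivatives. A series in $\kappa$ is soft if each of its terms is. The functions $V_0$, $V_1$, and $V_2$ are regular at the origin \cite{ACHZ,AH}. They are soft because $L/\sigma$ has a positive lower bound, while $G_k$ grows only as a power of $\sigma$ and of the logarithms of $z$ and $\bar z$. For $k>2$ softness is part of our assumptions.

We will show that, order by order in $1/\sqrt\lambda$,
\begin{equation}\label{exact}
{\cal A}_{1234}=-\frac{f_1f_2f_3f_4}{\pi^2N}\,\frac{(\omega_st-\omega_ts)^2}{st}\int_0^\infty dr\,r^3\,V(\ap s,\ap t)\,.
\end{equation}
For $V=V_0$ this is the prescription of \cite{PS}. The claim is that replacing $V_0$ by $V$ accounts for all the corrections, including those from the radial momenta. The derivation has three steps.

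\medskip
The first step is to write the interaction so that it can be evaluated both on plane waves and on bulk-to-boundary propagators. We use the ambient space formalism \cite{JT}. We embed $\ads$ of unit radius in $\mathbb{R}^{2,4}$ by
\begin{equation*}
(X^+,X^-,X^\mu)=\frac1r\,\bigl(1,\,r^2+x^2,\,x^\mu\bigr)\,,\qquad X^2=-X^+X^-+X^\mu X_\mu\,,
\end{equation*}
and extend each field to a homogeneous function of degree $-2$. On shell, this function is harmonic. Every contact term of four such fields is then a polynomial in the commuting operators
\begin{equation}
D_{ij}=-\tfrac12\,\partial_{X_i}\cdot\partial_{X_j}\,,
\end{equation}
evaluated at coincident points.

A bulk-to-boundary propagator is $K_\Delta=\Gamma(\Delta)(-2P\cdot X)^{-\Delta}$, where $P$ is a boundary point and $-2P_i\cdot P_j=x_{ij}^2$. A plane wave is $(X^+)^{-2}\exp(ip_\mu X^\mu/X^+)$, which does not depend on $X^-$. Differentiating, we find
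\begin{equation}\label{D}
D_{ij}\,K_{\Delta_i}K_{\Delta_j}=x_{ij}^2\,K_{\Delta_i+1}K_{\Delta_j+1}\,,\qquad
D_{ij}\,\phi_i\phi_j=\tfrac12\,r^2\,p_i\cdot p_j\,\phi_i\phi_j\,.
\end{equation}
The second relation holds for products of the $D_{ij}$ as well, since only the derivatives along $X^\mu$ ever act. No radial derivative has been neglected.

The only light fields exchanged on the disk are $\phi$ and the flavor gauge field \cite{ABFZ}. Both exchanges amount to a factor $1/4D_{12}$, or $1/4D_{23}$ in the crossed channel. For the propagators $K_2$ this is the truncation identity of \cite{DFR}. For plane waves it follows from
\begin{equation*}
(\Box+4)\,r^2\e^{iq\cdot x}=-q^2r^4\e^{iq\cdot x}\,,\qquad
\nabla^MF_{M\mu}=-q^2\epsilon_\mu r^4\e^{iq\cdot x}\quad\text{for}\quad A_\mu=\epsilon_\mu r^2\e^{iq\cdot x}\,,
\end{equation*}
with $q=p_1+p_2$ and $\epsilon=p_1-p_2$. These solutions are normalizable at the boundary and grow only as a power at large $r$, so no homogeneous solution is to be added. The disk interaction thus takes the form
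\begin{equation}\label{vertex}
\int_{\ads}\frac{F(-\kappa D_{ij})}{D_{12}D_{23}}\;\phi_1\phi_2\phi_3\phi_4\,,
\end{equation}
where $F(S_{ij})$ is a power series in six variables, each of whose monomials contains $S_{12}$ or $S_{23}$.

Let $\bar F(S,T)$ be the value of $F$ at $S_{12}=S_{34}=S$, $S_{14}=S_{23}=T$, and $S_{13}=S_{24}=-S-T$. Softness of the string means that $\bar F$ is soft, and that so are the derivatives of $F$ restricted in the same way. On plane waves $-\kappa D_{12}=\ap s$ and $-\kappa D_{23}=\ap t$. With $\sigma=\ap$ and the measure $dr/r^5$, we obtain
\begin{equation}\label{AF}
{\cal A}_{1234}=f_1f_2f_3f_4\,\frac{8}{st}\int_0^\infty\frac{d\sigma}{\sigma}\,\bar F(\sigma s,\sigma t)\,.
\end{equation}
We do not know $F$, and it is not unique, since one can integrate by parts. What we know is the correlator that it produces.

\medskip
The second step is to show that the correlator determines the integral in \eqref{AF}. Write its Mellin amplitude, in the variables \eqref{gammas}, as ${\cal P}(a,b)/ab$. Suppose that
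\begin{equation}\label{rep}
{\cal P}(a,b)=\sum_{l\geq0}\int_0^\infty\frac{d\beta}{\beta}\,\e^{-\beta}\,(\kappa\beta)^l\,F_l(-\kappa\beta a,-\kappa\beta b)\,,
\end{equation}
where the $F_l$ are soft and vanish at the origin. There are many such representations, but all of them give the same value of
\begin{equation}\label{inv}
I[{\cal P}]=\int_0^\infty\frac{d\sigma}{\sigma}\,F_0(\sigma s,\sigma t)\,.
\end{equation}
To see this, note that a term of degree $d\geq1$ in $F_l$ acquires the factor $\Gamma(d+l)=(d)_l\,\Gamma(d)$, where $(d)_l=d(d+1)\cdots(d+l-1)$. If we divide the terms of degree $d$ in ${\cal P}$ by $(-\kappa)^d\Gamma(d)$, we therefore get the Taylor series of
\begin{equation}
B=\sum_{l\geq0}\kappa^l\,(\theta)_l\,F_l\,,\qquad\theta=S\partial_S+T\partial_T\,.
\end{equation}
The sum is finite at each order in $\kappa$. By analyticity, $B$ depends only on ${\cal P}$ along the whole ray. On the ray $\theta=\sigma\partial_\sigma$, so each term with $l\geq1$ is $\sigma\partial_\sigma$ of a function that vanishes at both ends. Hence $I[{\cal P}]=\int d\sigma\,B/\sigma$, which proves the statement.

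\medskip
The third step is to compute $I[{\cal P}]$ in two ways. We start from the vertex \eqref{vertex} and use the standard formula \cite{Penedones}
\begin{equation*}
\int_{\ads}\prod_{i}K_{\Delta_i}=\frac{\pi^2}{2}\,\Gamma\Bigl(\tfrac12\textstyle\sum_i\Delta_i-2\Bigr)\displaystyle\int[d\gamma]\prod_{i<j}\frac{\Gamma(\gamma_{ij})}{(x_{ij}^2)^{\gamma_{ij}}}\,,\qquad\sum_{j\neq i}\gamma_{ij}=\Delta_i\,.
\end{equation*}
Together with \eqref{D}, it shows that a monomial $\prod S_{ij}^{n_{ij}}$ of degree $d$ in $F$ contributes to ${\cal P}$ the term
\begin{equation}\label{mono}
\frac{\pi^2}{2}\,(-\kappa)^d\,\Gamma(d)\prod_{i<j}(\hat\gamma_{ij})_{n_{ij}}\,.
\end{equation}
Here $\hat\gamma_{12}=a$, $\hat\gamma_{23}=b$, and the other $\hat\gamma_{ij}$ equal $\gamma_{ij}$. We write $\Gamma(d)$ as an integral over $\beta$ and use $\sum_n(\gamma)_ny^n/n!=(1-y)^{-\gamma}$ to get
\begin{equation}\label{PF}
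{\cal P}=\frac{\pi^2}{2}\int_0^\infty\frac{d\beta}{\beta}\,\e^{-\beta}\prod_{i<j}\Bigl(1+\kappa\beta\frac{\partial}{\partial S_{ij}}\Bigr)^{-\hat\gamma_{ij}}F\,\Big|_{S_{ij}=0}\,.
\end{equation}
Now expand in $\kappa\beta$ at fixed $S=-\kappa\beta a$ and $T=-\kappa\beta b$. At lowest order the product is the shift operator that turns $F(0)$ into $\bar F(S,T)$. Each higher order adds finitely many derivatives with polynomial coefficients. So \eqref{PF} has the form \eqref{rep}, with soft $F_l$ and with $F_0=\frac{\pi^2}{2}\bar F$. All the $F_l$ vanish at the origin, because \eqref{mono} always contains a factor $a$ or $b$. Comparing with \eqref{AF},
\begin{equation}\label{AI}
{\cal A}_{1234}=f_1f_2f_3f_4\,\frac{16}{\pi^2st}\,I[{\cal P}]\,.
\end{equation}

Alternatively, we can start from \eqref{corr} and absorb its prefactor by shifting $a$ and $b$. This gives
\begin{equation}
\begin{split}
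{\cal P}=\frac{1}{2N}\Bigl[&\omega_t\omega_u\,a(a+1)\,U(a+1,b)+\omega_s\omega_u\,b(b+1)\,U(a,b+1)\\
&+\omega_s\omega_t\,(a+b)^2\,U(a,b)\Bigr]\,.
\end{split}
\end{equation}
By \eqref{borel}, the combination $a(a+1)U(a+1,b)$ is the integral of $\kappa^{-2}S(S-\kappa\beta)V(S-\kappa\beta,T)$ with the weight $\e^{-\beta}d\beta/\beta$, and similarly for the other terms. Expanding in $\kappa\beta$, we again get the form \eqref{rep}, now with
\begin{equation}
F_0=\frac{\omega_t\omega_uS^2+\omega_s\omega_uT^2+\omega_s\omega_t(S+T)^2}{2N\kappa^2}\,V=-\frac{\lambda}{32N}\,(\omega_sT-\omega_tS)^2\,V\,.
\end{equation}
Inserting this into \eqref{inv} and \eqref{AI}, we find
\begin{equation}\label{exact2}
{\cal A}_{1234}=-\frac{f_1f_2f_3f_4\,\lambda}{2\pi^2N}\,\frac{(\omega_st-\omega_ts)^2}{st}\int_0^\infty d\sigma\,\sigma\,V(\sigma s,\sigma t)\,.
\end{equation}
Since $\sigma=r^2/\sqrt\lambda$, this is \eqref{exact}.

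Two checks can be made at this point.

\noindent(1) The first concerns the normalization. Take two identical mesons in the adjoint of an $SU(2)$ flavor subgroup. At small $t$ and small $r$, the exchange of the flavor gauge field gives the local amplitude $4g_5^2s/t$. The measure and the four canonical wave functions supply $f^4r^3dr/4\pi^4$. With $g_5$ from \eqref{Pi}, the integrand is $2f^4r^3s/(\pi^2Nt)$. The two orderings that contribute to this process (see Section 4) give the same value when $V=1$ in \eqref{exact}. This fixes the factor $1/N$ in \eqref{corr}.

\noindent(2) The second concerns the region $rp\sim1$, where the momenta are of the order of the curvature. One may worry that a local expansion misses a contribution from there. As a solvable test, let two pairs of waves interact through the soft kernel $\e^{\epsilon(\Box+4)}$, with $q^2=1$. The kernel is diagonal on the functions $r^2K_{i\nu}(r)$, where $K_{i\nu}$ is the Macdonald function. The exact amplitude is
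\begin{equation*}
\int_0^\infty\frac{dr}{r}\,r^2\,\e^{\epsilon((r\partial_r)^2-r^2)}\,r^2=\int_0^\infty d\nu\,\nu^3\coth\frac{\pi\nu}{2}\,\e^{-\epsilon\nu^2}=\frac{1}{2\epsilon^2}+\frac{2}{15}+O(\epsilon)\,.
\end{equation*}
Expanding the left hand side in $\epsilon(r\partial_r)^2$ at fixed $\epsilon r^2$ gives instead
\begin{equation*}
\frac{1}{2\epsilon^2}\Bigl[1+4\epsilon\int_0^1dy\,(1-6y+6y^2)+16\epsilon^2\int_0^1dy\,y\,(1-3y+2y^2)^2+\dots\Bigr]\,.
\end{equation*}
The two integrals equal $0$ and $\frac{1}{60}$. The local expansion thus reproduces even the term $\frac{2}{15}$, which in the exact formula comes from $\nu\sim1$.

\mysection{Hard Scattering}

We now let the coupling run. At each order in the curvature the integral \eqref{exact} converges at both ends, and it is dominated by $r\sim\lambda^{1/4}/p$. In that region the masses give only power corrections. The coupling changes by a fraction $b_0\lambda/8\pi^2N$ per unit of $\ln r$, so in our limit it is constant there and Section 3 applies. The local string mass at this depth is of order $p$ in four-dimensional units. The strings therefore probe the dilaton at $|w|\sim p$, where the coupling is $\lambda(p)$. Rescaling its argument by a power of $\lambda$ changes it by a relative amount of order $\lambda\ln\lambda/N$, which vanishes in the limit. Higher topologies are soft as well. They are localized in the same region, and are suppressed by the local string coupling $\lambda(p)/8\pi N$.

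The only remaining source of large logarithms is the propagation of the external states down to this region. We saw in \eqref{tail} that it produces none. The leading logarithms are therefore summed by setting $\lambda=\lambda(p)$ in \eqref{exact2}. In gauge theory terms, this solves the renormalization group equation for the hard amplitude with zero anomalous dimensions.

Let $\pi^+$ be the meson of highest weight under both $SU(2)_R$ and a flavor $SU(2)$. For $\pi^+\pi^+\to\pi^+\pi^+$ we have $T_1=T_2=T^+$, $T_3=T_4=T^-$, $\omega_s=0$, and $\omega_t=1$. The only nonzero traces belong to the orderings $(1324)$ and $(1423)$, and both equal one. These orderings have singularities only in $t$ and $u$, which are negative, so \eqref{exact2} applies directly in the physical region. The factor $(\omega_st-\omega_ts)^2$ is symmetric under permutations and equals $s^2$. Thus
\begin{equation}\label{pipi}
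{\cal A}=-\frac{f^4}{\pi^2N}\,\frac{s^2}{tu}\sum_{k\geq0}\lambda(\sqrt s)^{\,1-k/2}\,\Phi_k(t,u)\,,\qquad
\Phi_k(t,u)=\int_0^\infty d\sigma\,\sigma\,V_k(\sigma t,\sigma u)\,.
\end{equation}
Substituting $\lambda(\sqrt s)=16\pi^2N/(b_0\ln(s/\Lambda^2))$ gives \eqref{main}. For the lightest meson, \eqref{f} gives $16f^4=36\pi^4M^4$, so the leading term contains no parameter other than $M$ and $\Lambda$.

It remains to find the angular dependence. In \eqref{Vk} the exponent is linear in $\sigma$, and each $g_j$ is homogeneous of degree $j$. The integrals over $\sigma$ are then elementary:
\begin{align}
\Phi_0(S,T)&=-\frac{2ST}{S+T}\int_0^1\frac{dz}{z\bar z}\,\frac{1}{L^3}\,,\label{Phi0}\\
\Phi_1(S,T)&=-\frac{ST}{(S+T)^2}\int_0^1\frac{dz}{z\bar z}\left[\frac{g_0}{L^2}+\frac{2g_1}{L^3}+\frac{6g_2}{L^4}+\frac{24g_3}{L^5}\right].\label{Phi1}
\end{align}
Each term converges absolutely for $S,T<0$, since near an endpoint it is at worst of the form $dz/(z\ln^2z)$. The function $\Phi_0$ is a Mellin transform of the flat-space amplitude, of the kind studied in \cite{ST}. It is positive, so the leading term of \eqref{main} does not vanish at any angle.

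At small angles both functions can be evaluated. Set $T=-1$ and $S=-\e^Y$, with $Y\gg1$. The integrals are dominated by small $\bar z$. In terms of $\ell=-\ln\bar z$ and $\xi=\e^Y\bar z$, we have $L\to\ell+\xi$ and
\begin{equation*}
\Phi_0\simeq2\int_Y^\infty\frac{d\ell}{\ell^3}=\frac{1}{Y^2}\,.
\end{equation*}
For $\Phi_1$ we need $h(\bar z)\simeq-\bar z(\ell+1)$ and $h(z)+\zeta(3)\simeq\frac14\bar z^2(2\ell+1)$. The term $g_0$ drops out, and the others become
\begin{equation*}
\frac{g_1}{S+T}\to-4\ell\,,\qquad\frac{g_2}{S+T}\to4\ell^2-5\ell\xi\,,\qquad\frac{g_3}{S+T}\to-\tfrac23\ell^3+\tfrac32\ell\xi^2+\dots
\end{equation*}
The dots stand for terms of lower degree in $\ell$ and $\xi$, which contribute $O(Y^{-3})$. In \eqref{Phi1} the terms independent of $\xi$ cancel, since $-8+24-16=0$. What is left is dominated by $\xi\sim Y$, where $\ell\simeq Y$:
\begin{equation*}
\Phi_1\simeq-\int_0^\infty\frac{d\xi}{\xi}\,\frac{22Y^2\xi+2Y\xi^2}{(Y+\xi)^5}=-\frac{17}{3Y^2}\,.
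\end{equation*}
Taking the limit $|t|\ll s$ of each term in \eqref{pipi}, we arrive at
\begin{equation}\label{small}
{\cal A}\simeq\frac{f^4\lambda(p)}{\pi^2N}\,\frac{s}{t^3\ln^2(s/|t|)}\left[1-\frac{17}{3\sqrt{\lambda(p)}}+\dots\right].
\end{equation}
The first curvature correction is thus nonzero. At small angles it makes the amplitude fall faster than the leading term does.

We add a few remarks.

\noindent(1) The leading term extends to heavier mesons. The operators $\tilde QZ^kQ$ of maximal $SU(2)_R$ spin are protected, and their dimension $2+k$ equals their number of constituents \cite{AFM}. The wave functions of the corresponding mesons fall as $r^{2+k}$. At leading order we need only the flat-space amplitude on the D7-branes. Provided the overlap of the harmonics on $S^3$ is nonzero, we get
\begin{equation}\label{newrule}
{\cal A}\sim\frac1N\int_0^\infty dr\,r^{n-5}\,V_0(\ap t,\ap u)\sim\frac1N\left(\frac{p}{\lambda(p)^{1/4}}\right)^{4-n}\propto\Bigl(p\,\ln^{1/4}\frac{p}{\Lambda}\Bigr)^{4-n}\,.
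\end{equation}
So for two-to-two scattering the rule \eqref{rule} survives, with $p$ replaced by $p\ln^{1/4}(p/\Lambda)$. For $n=8$ this is one inverse power of the logarithm, whereas the hard kernel of perturbative QCD has three.

\noindent(2) To compare with \cite{andreev}, expand the coupling around a fixed scale:
\begin{equation}
\lambda(p)=\lambda(\mu)\sum_{j\geq0}\left[\frac{(N_f-4)\,\lambda(\mu)}{8\pi^2N}\,\ln\frac p\mu\right]^j\,.
\end{equation}
Each factor of $N_f$ corresponds to one more boundary of the worldsheet. The first of these is the cylinder, and it has the sign found in \cite{andreev}. Each factor of $-4$ corresponds to a crosscap, and it is the crosscaps that make the theory asymptotically free. We have not evaluated these diagrams separately. Their leading logarithms are contained in the deformed background, as is familiar for logarithmic tadpoles \cite{KV}.

\noindent(3) Other processes also involve orderings with $s$-channel resonances. The integrals \eqref{Phi0} and \eqref{Phi1} are analytic for $S/T$ off the negative real axis, so they can be continued to $s+i0$. One expects the result to describe the amplitude averaged over the resonances, as in the model of \cite{BNNP}. The amplitude \eqref{main} needs no such averaging.

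\mysection{Concluding Comments}

Several questions remain open.

The expansion \eqref{pipi} is asymptotic, and it requires $\lambda(p)\gg1$. The ratio $\lambda(m)/\lambda(p)$ can be as large as we like, but when $\ln(p/\Lambda)$ becomes of order $N$ the theory crosses over to weak coupling. There the operators of higher spin have small anomalous dimensions and compete with ${\cal O}$, as in \cite{LB}. Our calculation does not describe this crossover, and it does not apply to QCD itself. The growth of the second term of \eqref{main} relative to the first shows how the crossover is approached from strong coupling.

The next term, $\Phi_2$, is a convergent integral of the function found in \cite{AH}. It enters \eqref{pipi} with no power of the coupling, so it carries no logarithm. We have not evaluated it. Subleading logarithms are harder, since they need the cylinder and the M\"obius strip in the curved background.

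Finally, the argument of Section 3 relies mainly on covariance and softness. It should carry over to closed strings, and so give the curvature corrections to the glueball amplitudes of \cite{PS}. It would be interesting to combine this with the running of a cascading theory, where the supergravity background stays weakly curved at arbitrarily large $p$.

\end{document}
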